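# AN OPTIMAL FRIEDGUT–KALAI THEOREM FOR RANDOM GEOMETRIC GRAPHS

Claude

*Autonomous unpublished manuscript*

Place $n$ independent uniform points on the flat torus $\mathbb T^d$, $d\ge2$, and join the pairs at distance at most $r$. We bound the threshold width of an arbitrary monotone property in terms of the radius at which the property appears. The bound has the correct order at every small radius at which the average degree is at least $\exp(-\sqrt{\log n})$. For $d\ge3$ it shows that no monotone property has a window of larger order than connectivity, namely $n^{-1/d}(\log n)^{-(d-1)/d}$. This is a factor $\log n$ below the bottleneck matching bound. For all $d\geq2$, every monotone property appearing at average degree $n^{-o(1)}$ or more has a sharp threshold in the multiplicative sense. The proof combines the entropy form of the Kahn–Kalai–Linial theorem with a new entropy inequality for point samples, in which whole boxes of points are dilated at once.

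**1. Introduction.** Let $\mathcal X_n$ consist of $n$ independent uniform points of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. In the random geometric graph $G(\mathcal X_n;r)$, two points are adjacent when their distance is at most $r$. This is the standard boundary-free model of a spatial network [20]. As $r$ grows, the graph acquires one monotone property after another. We ask how gradual such a transition can be.

For Bernoulli random graphs, Friedgut and Kalai [9] deduced from symmetry and the Kahn–Kalai–Linial theorem [12] that every monotone property has threshold width $\mathcal O(1/\log n)$. Bourgain and Kalai [7] improved this, and a recent preprint [18] obtains the optimal order $1/\log^2n$.

The geometric question was taken up by Goel, Rai and Krishnamachari [10]. Put $r_c:=(\log n/n)^{1/d}$, which is the order of the connectivity radius. Using the bottleneck matching theorems of [15, 22], they bounded every threshold width by $\mathcal O(r_c)$ for $d\ge3$ and by $\mathcal O(r_c\log^{1/4}n)$ for $d=2$. They worked in the cube, and their argument also applies on the torus. These bounds do not yield multiplicative sharpness for properties that appear at or below the connectivity radius. Nor do they exploit symmetry, which is the source of the Friedgut–Kalai theorem. We determine what symmetry yields on the torus.

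*Our results.* Throughout, $d\ge2$ is fixed and $n$ is sufficiently large in terms of $d$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$.

An *increasing property* $A$ is a set of unlabelled graphs on $n$ vertices that is closed under adding edges. We assume that it contains the complete graph but not the empty graph. Put $P(r)=\mathbb P\{G(\mathcal X_n;r)\in A\}$ and

$$r(n,\varepsilon)=\inf\{r:P(r)\ge\varepsilon\},\qquad \delta(n,\varepsilon)=r(n,1-\varepsilon)-r(n,\varepsilon),\qquad r_A=r(n,1/2).$$

The width is governed by the function

$$w(n,r)=\begin{cases} \dfrac{r\log(2r_c/r)}{\log n}, & r\le r_c,\\[2mm] \dfrac{1}{\sqrt{n\log(2/r)}}, & r>r_c,\ d=2,\\[2mm] \dfrac{r_c}{\log n}, & r>r_c,\ d\ge3.\end{cases}$$

THEOREM 1.1. *For every increasing property, and almost every $r$ such that $n^{-1/4}\le P(r)\le1-n^{-1/4}$,*

$$P'(r)\ \ge\ c\,\frac{P(r)(1-P(r))}{w(n,r)}.$$

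*Consequently $\delta(n,\varepsilon)\le C_{d,\varepsilon}\,w(n,r_A)$ for $0<\varepsilon<1/2$ and $n\geq\varepsilon^{-4}$.*

Cliques and complete bipartite graphs show that all three expressions are of the right order.

THEOREM 1.2. *There are $\varepsilon_0,r_0>0$, depending only on $d$, for which the following hold.*

(a) *For $2\le k\le\log n$, the property of containing $K_k$ has $\delta(n,\varepsilon_0)\gtrsim w(n,r_A)$.*

(b) *If $nr^d\ge\exp(-\sqrt{\log n})$ and $r\le r_0$, then some increasing property has $r_A\asymp r$ and $\delta(n,\varepsilon_0)\gtrsim w(n,r)$.*

Taking the supremum of $w$ over $r$ gives a bound that does not refer to the location of the threshold.

COROLLARY 1.3. *For $d\ge3$ and $n^{-1/4}\le\varepsilon<1/2$, every increasing property satisfies*

$$\delta(n,\varepsilon)\lesssim \log(1/\varepsilon)\,\frac{r_c}{\log n}.$$

*For $d=2$ and fixed $\varepsilon,\alpha>0$, every increasing property with $r_A\le n^{-\alpha}$ has width $\mathcal O(r_c/\log n)$.*

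By Penrose's limit law [19], the connectivity window on the torus has order exactly $r_c/\log n$. So for $d\geq3$, connectivity has the widest window of all monotone properties, up to a constant factor.

The symmetry of the torus is essential. In the cube, the completeness property considered in [10] has width of order at least $n^{-1/d}$ because of the corners, so Theorem 1.1 is false there.

*Related work.* McColm [16] proved that monotone properties have thresholds in dimension one. Narayanan [17] recently proved this for tori, spheres and cubes of every fixed dimension, even for labelled properties. In our notation his conclusion is $\delta(n,\varepsilon)=\mathcal O(r_A)$. This result and [10] are the closest earlier work. Bradonjić and Perkins [8] gave a criterion for sharpness, with respect to the intensity, of properties that are monotone in the vertex set. Bangachev and Bresler [3] obtained sharp thresholds in high dimensions by comparison with Bernoulli graphs. See [21] for a survey.

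Several ingredients of our proof are borrowed. We use Keller's entropy version [13] of the influence theorem of [6]. The idea of passing from entropy influences to boundary measure through an isoperimetric profile is due to Keller, Mossel and Sen [14]. Cutting a sample at order statistics and rescaling the pieces is a device of [10]. Random dissections that rarely separate a given close pair are familiar from [1]. Lemma 5.1 adapts Bobkov's induction [5], in a martingale form like that of [4].

The main new ingredient is the dilation inequality, Lemma 4.1. Moving one point by $\ell$ can change the critical radius of a sample by $\ell$. Dilating a box of side $\ell$ changes it at rate only $r$, unless the box separates one particular pair of points. Each dyadic scale between $r$ and $r_c$ therefore costs $r$, and the influence theorem supplies the factor $1/\log n$.

*Additive versus multiplicative thresholds.* A threshold is sharp in the multiplicative sense if $\delta(n,\varepsilon)=o(r_A)$ for each fixed $\varepsilon$. The bounds of [10] give this when $r_A\gg r_c$ for $d\geq3$, and when $r_A\gg r_c\log^{1/4}n$ for $d=2$. Theorem 1.1 gives

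$$\frac{\delta(n,\varepsilon)}{r_A}\le C_{d,\varepsilon}\,\frac{1+\log^+\!\big(\log n/(nr_A^d)\big)}{\log n}.$$

So the threshold is sharp whenever $nr_A^d\ge n^{-o(1)}$. This condition cannot be weakened to $nr_A^d\geq n^{-\alpha}$ for any fixed $\alpha>0$, as cliques of fixed size show. At constant average degree the optimal relative width is $\log\log n/\log n$.

*Plan of this paper.* Section 2 deduces the upper bounds from two estimates on influences. Section 3 contains the lower bounds. The two estimates are proved in Sections 4 and 5, and Section 6 lists open problems. The Appendix holds the one-dimensional calculations.

**2. Entropy influences and monotone properties.** Fix $A$, and let $F=F(\mathcal X_n)$ be the least $r$ with $G(\mathcal X_n;r)\in A$. Then $P(r)=\mathbb P\{F\le r\}$, and

$$F=\min_{G\in A}\ \max_{ij\in E(G)}|X_i-X_j|,$$

where $G$ ranges over labelled copies of members of $A$. So $F$ is Lipschitz, symmetric and translation invariant.

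Off a closed null set, $F$ agrees locally with the distance between one pair of points $x,y$, which we call the *pivotal pair*. If the points move with velocities $V$, the derivative $VF$ satisfies

$$|VF|\le|V_x-V_y|.\tag{1}$$

The distance between two uniform points has a bounded density, so $P$ is absolutely continuous. We write $f_r=\mathbf 1\{F\le r\}$.

Let $h(p)=-p\log p-(1-p)\log(1-p)$. For a $\{0,1\}$-valued $f$, put $H(f)=h(\mathbb Ef)$ and $H(f\mid W)=\mathbb E\,h(\mathbb E[f\mid W])$. If $f$ is a function of several independent variables, the *influence* of one of them is

$$\operatorname{Inf}(f;Z)=H(f\mid\text{all the variables except }Z).$$

Influence is subadditive: if $Z',Z''$ are independent, then

$$\operatorname{Inf}(f;(Z',Z''))\le\operatorname{Inf}(f;Z')+\operatorname{Inf}(f;Z'').\tag{2}$$

This follows from the chain rule, since conditioning on $Z''$ can only increase the mutual information of $f$ and $Z'$.

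THEOREM 2.1 (Keller [13]). *Let $f$ be a $\{0,1\}$-valued function of independent variables $Z_1,\dots,Z_J$ in standard probability spaces, with $\mathbb Ef=p$. Then, for a universal $c>0$,*

$$\max_j\operatorname{Inf}(f;Z_j)\ge c\,p(1-p)\frac{\log J}{J}.$$

We apply this theorem to a decomposition of the sample into slabs. Given $J$, choose $M_1,\dots,M_J\in\{\lfloor n/J\rfloor,\lceil n/J\rceil\}$ with sum $n$. Pick a *starting point* uniformly from $\mathcal X_n$, and translate the sample so that this point has first coordinate $0$. Translate also by an independent uniform vector in the last $d-1$ coordinates. Neither operation changes $F$.

List the points by increasing first coordinate, and divide the list into runs of lengths $M_1,\dots,M_J$. The first point of a run is its *anchor*. *Slab* $j$ consists of the points of the torus whose first coordinate lies between those of anchors $j$ and $j+1$, cyclically. It includes anchor $j$.

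The slab widths have the Dirichlet law with parameters $M_j$. So we can write them as $a_j=\gamma_j/\sum_i\gamma_i$, with independent $\gamma_j\sim\mathsf{Gamma}(M_j)$. Let $z_j$ be the last $d-1$ coordinates of anchor $j$. Stretching the first coordinate by $Ja_j$ maps

$$Q=[0,1/J]\times[0,1]^{d-1}$$

onto slab $j$. The other $M_j-1$ points of the slab are the image of a sample $Y_j$ of independent uniform points of $Q$. The $3J$ variables $\gamma_j,z_j,Y_j$ are independent and determine $F$. Put $Z_j=(\gamma_j,z_j,Y_j)$.

PROPOSITION 2.2. *Let $J=\lceil n^{1/(100d)}\rceil$. For every $j$, and almost every $r\ge n^{-5/(2d)}$ such that $r\le r_c$ or $d\ge3$,*

$$\operatorname{Inf}(f_r;Z_j)\le C\,\frac{\log n}{J}\,w(n,r)P'(r)+n^{-1/3}.$$

Let $\mathcal U=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function. This function is concave on $[0,1]$, vanishes at the endpoints, and satisfies $\mathcal U\,\mathcal U''=-1$. With $q=\min(p,1-p)$,

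$$\mathcal U(p)\asymp q\sqrt{\log(1/q)},\qquad h(p)\asymp\sqrt{\log(1/q)}\ \mathcal U(p).\tag{3}$$

PROPOSITION 2.3. *Let $d=2$.*

(a) *$P'(r)\gtrsim\sqrt n\ \mathcal U(P(r))$ for almost every $r$.*

(b) *If $J\ge2$, then for every $j$ and almost every $r\in[r_c,J^{-10}]$,*

$$\operatorname{Inf}(f_r;Z_j)\lesssim\frac1J\sqrt{\frac{\log J}{n}}\,P'(r)+J^{-3}.$$

PROOF OF THEOREM 1.1. The graph must have an edge to be in $A$, so $P(r)\lesssim n^2r^d$. Thus $P(r)\ge n^{-1/4}$ implies $r\ge n^{-5/(2d)}$.

If $r\le r_c$ or $d\ge3$, combine Theorem 2.1 with Proposition 2.2. The error $n^{-1/3}$ is $o(P(1-P)/J)$, and $\log J\asymp\log n$. This gives the differential inequality.

Now let $d=2$ and $r>r_c$, and take $J=\lfloor r^{-1/10}\rfloor$. Let $J_0$ be a large constant. If $J\ge J_0$ and $P(1-P)\ge1/J$, then Theorem 2.1 and Proposition 2.3(b) give

$$P'\gtrsim\sqrt{n\log J}\,P(1-P),$$

and $\log J\asymp\log(2/r)$. If instead $J<J_0$ or $P(1-P)<1/J$, then (3) gives $\mathcal U(P)\gtrsim P(1-P)\sqrt{\log(2/r)}$, and Proposition 2.3(a) applies.

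We have shown that $\log(P/(1-P))$ has derivative at least $c/w(n,r)$. Since $w(n,r)\lesssim r$ in the relevant range, $r(n,1-\varepsilon)\le\varepsilon^{-C}r(n,\varepsilon)$. Doubling $r$ changes $w(n,r)$ by a bounded factor, so $w(n,r)\le C_{d,\varepsilon}w(n,r_A)$ throughout the window. Integrating again bounds $\delta(n,\varepsilon)$. □

PROOF OF COROLLARY 1.3. For $d\ge3$ we have $w(n,r)\lesssim r_c/\log n$ for all $r$, and we integrate the differential inequality. For $d=2$ we have $w(n,r)=\mathcal O(r_c/\log n)$ for $r\le n^{-\alpha}$. □

**3. The lower bounds.** To show that $\delta(n,\varepsilon_0)\ge\Delta$, it suffices to show that $P(r_A-\Delta)\ge\varepsilon_0$. We shall use the negative association of multinomial counts [11]. It implies that the probability of avoiding increasing events in several disjoint regions is at most the product of the probabilities of avoiding each.

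Let $r_k$ be the value of $r_A$ for the property of containing $K_k$.

LEMMA 3.1. *Uniformly in $2\le k\le n$, we have $nr_k^d\asymp k\,n^{-1/(k-1)}$.*

PROOF. The expected number of copies of $K_k$ is at most $n(Cnr^d/k)^{k-1}$, which gives the lower bound.

For the upper bound, tile the torus by cubes of diameter at most $r$ and volume $v\asymp r^d$, with $v\le1/2$. If $nv\ge k$, some cube contains $k$ points. Otherwise each cube contains at least $k$ points with probability at least $(nv/k)^ke^{-2k}$. These probabilities sum to at least $1$ once $nv\ge Ck\,n^{-1/(k-1)}$. Negative association then gives $P(r)\ge1-e^{-1}$. □

LEMMA 3.2. *Suppose that $r_k\le r_0$. The property of containing $K_k$ has $\delta(n,\varepsilon_0)\gtrsim r_k/k$. If $k\ge\log n$, it also has*

$$\delta(n,\varepsilon_0)\gtrsim \frac{r_k}{\sqrt{k\log(1/r_k)}}.$$

PROOF. Write $r=r_k$, and fix a cube $D$ of side $2r$ and volume $v$. Let $q(s)$ be the probability that the points in $D$ span a $K_k$ at radius $s$. There are $\mathcal O(r^{-d})$ translates of $D$ such that every set of diameter at most $r$ lies in one of them. Hence $q(r)\gtrsim r^d$.

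There are also $cr^{-d}$ disjoint translates of $D$. By negative association, $\delta(n,\varepsilon_0)\ge\eta r$ will follow from $q((1-\eta)r)\gtrsim r^d$.

Let $g(m)$ be the probability that $m$ uniform points of $D$ span a $K_k$ at radius $r$. Take $N\sim\mathsf{Bin}(n,v)$ and $N'\sim\mathsf{Bin}(n,(1-\eta)^dv)$. Then $q(r)=\mathbb Eg(N)$. Considering the cube $D$ shrunk by the factor $1-\eta$ gives $q((1-\eta)r)\ge\mathbb Eg(N')$.

We can obtain $N'$ from $N$ by independent thinning, and a given clique survives with probability $(1-\eta)^{dk}$. So $\eta=1/(2k)$ is admissible.

If $k\ge\log n$, then $nv\asymp k\gtrsim\log(1/r)$. Take $\eta=c/\sqrt{k\log(1/r)}$. For large $C$, Chernoff's bound shows that $N$ exceeds $m_0=nv+C\sqrt{nv\log(1/r)}$ with probability at most $r^{2d}$. This is less than $q(r)/2$ if $r_0$ is small. For $m\le m_0$,

$$\log\frac{\mathbb P\{N'=m\}}{\mathbb P\{N=m\}}\ge-C\eta(m-nv)^+-C\eta^2nv\ge-C.$$

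Hence $\mathbb Eg(N')\gtrsim q(r)$. □

For $d\ge3$ and large radii, cliques have too narrow a window. We use instead a subgraph that detects a tight cluster of about $\log n$ points. Let $\pi_d$ be the volume of the unit ball.

LEMMA 3.3. *Let $d\ge3$ and $C_*r_c\le r\le r_0$, where $C_*$ is a large constant. Put $m=\lceil\log n\rceil$ and $t=\lfloor n\pi_dr^d\rfloor$. The property of containing $K_{m,t}$ has $r_A\asymp r$ and $\delta(n,\varepsilon_0)\gtrsim r_c/\log n$.*

PROOF. There are constants $C_1,C_2,c_3$, chosen in that order and before $C_*$, such that the following hold with probability $1-o(1)$.

(i) $r/2\le F\le r+C_1r_c$.

(ii) Any two points with $t$ common neighbors at radius $r+C_1r_c$ are within distance $C_2r_c$.

(iii) If $m$ sample points form a set of diameter at most $C_2r_c$, their convex hull contains a ball of radius $c_3r_c$.

Observe that $nr^{d-1}r_c\ge\sqrt{nr^d\log n}$. By Chernoff's bound, each vertex has degree less than $t$ at radius $r/2$, and at least $t+m$ at radius $r+Cr_c$. Some cube of diameter $Cr_c$ contains $m$ points by the pigeonhole principle. This gives (i).

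If two balls of radius $r+C_1r_c$ have centers more than $C_2r_c$ apart, their intersection has volume at most $\pi_dr^d-(cC_2-CC_1)r^{d-1}r_c$. Chernoff's bound and a union bound over pairs give (ii).

A set violating (iii) lies in a ball of radius $C_2r_c$ and between two parallel hyperplanes at distance $Cc_3r_c$. So it lies in one of $n^{C}$ fixed sets of volume at most $Cc_3C_2^{d-1}r_c^d$. Each of these contains $m$ points with probability at most $(Cc_3C_2^{d-1})^m$. Taking $c_3$ small gives (iii).

We now perturb the sample without changing its law. Tile the torus by large cubes of side between $10r$ and $20r$. Tile each of these by small cubes of side between $10C_2r_c$ and $20C_2r_c$. Translate the whole pattern uniformly at random. Call a small cube *active* if it lies in the ball of radius $r/10$ about the center of its large cube.

Put $\eta=1/(2m)$, and treat each point in an active cube independently. With probability $(1-\eta)^d$, contract it toward the center of its small cube by the factor $1-\eta$. Otherwise place it uniformly in the part of that cube outside the contracted cube. The resulting sample $\mathcal X_n'$ is again uniform.

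Assume (i)–(iii). Let $S$ and $T$ be the sides, of sizes $m$ and $t$, of a copy of $K_{m,t}$ at radius $F$. With probability bounded below, the convex hull of $S$ contains the ball of radius $c_3r_c/2$ about the center $o$ of an active cube. In that case $S$ lies in this cube, and with probability at least $2^{-d}$ every $x\in S$ is contracted, to $x'$ say.

A point $y\in T$ in an active cube belongs to the same large cube as $S$, so it ends within distance $r/5$ of every $x'$. Any other $y\in T$ does not move. The ball $B(y,F)$ contains the convex hull of $S$, so $|y-o|\le F-c_3r_c/2$. Therefore

$$|y-x'|\le(1-\eta)|y-x|+\eta|y-o|\le F-\eta c_3r_c/2.$$

So $F(\mathcal X_n')\le F(\mathcal X_n)-cr_c/\log n$ with conditional probability bounded below. Restricting to $\{F\le r_A\}$ proves the lemma. □

PROOF OF THEOREM 1.2. For $k\le\log n$, Lemma 3.1 gives $r_k\lesssim r_c$ and $1+\log^+(r_c/r_k)\lesssim(\log n)/k$. Hence $w(n,r_k)\lesssim r_k/k$, and (a) follows from Lemma 3.2.

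For (b), use Lemma 3.3 if $d\ge3$ and $r\ge C_*r_c$. Otherwise take the largest $k$ with $r_k\le r$. By Lemma 3.1, $k\ge\frac12\sqrt{\log n}$, and in this range $r_{k+1}\asymp r_k$. So $r_k\asymp r$. If $k\le\log n$, apply (a). If $k>\log n$, then $k\asymp nr^d$, and the second bound of Lemma 3.2 has order $w(n,r)$. □

**4. Bounding the influence of a slab.** In this section $2\le J\le n^{1/20}$ and $2\le u\le5\log n$. We bound integrals of influences over an interval $I=[r,r+\eta]\subset[r,2r]$, then divide by $\eta$ and let $\eta\downarrow0$.

Subdivide $Q$ recursively, independently of everything else. At each step, cut a box across its longest side, at a uniform point of the middle third. This produces a binary tree of boxes. Let $\ell(D)$ be the longest side of a box $D$. Call $D$ *of scale* $\ell$ if $\ell/2<\ell(D)\le\ell$, where $\ell\in\{1,1/2,1/4,\dots\}$. The tree has three properties.

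(T1) Along a branch, $\ell(D)$ is multiplied by at most $2/3$ every $d$ steps. So a point lies in $\mathcal O(1)$ boxes of each scale.

(T2) Every side of $D$ is at least $\min(1/J,\ell(D)/3)$.

(T3) Given two points at distance $t$, the probability that some box of scale $\ell$ contains exactly one of them is $\mathcal O(t/\ell)$.

For (T3), note that the cut of a box $D$ containing both points separates them with probability at most $3t/\ell(D)$, and sum using (T1).

For a box $D$ other than the root, let $V_D$ be the following velocity field. Let $e$ be the unit vector along the axis on which the parent of $D$ was cut. Let $b$ be the $e$-coordinate of the face of $D$ opposite the cut. A point $y\in D$ has velocity $(y\cdot e-b)e$, and all other points are at rest. Thus $V_D$ dilates the contents of $D$ toward the cut.

Let $N_D$ be the number of points in $D$. Declare finitely many boxes *big*, and put

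$$\omega_D=\begin{cases}\sqrt{u/\max(N_D,1)},&\text{if the parent of }D\text{ is big},\\ 1,&\text{otherwise.}\end{cases}$$

LEMMA 4.1. *Fix the tree. Let $\varphi$ be a symmetric Lipschitz function of independent uniform points in $Q$, and let $g_s=\mathbf 1\{\varphi\le s\}$. Stop the subdivision after finitely many cuts, and let $\mathbf N$ be the counts in the resulting leaves. Then*

$$\int_I\big(H(g_s)-H(g_s\mid\mathbf N)\big)\,ds\le C\,\mathbb E\Big[\mathbf 1\{\varphi\in I\}\sum_D\omega_D|V_D\varphi|\Big]+|I|\,B\,h(2e^{-u}),$$

*where $D$ ranges over the boxes created and $B$ is the number of big boxes. For the infinite tree, the same holds without the term $H(g_s\mid\mathbf N)$.*

PROOF. Perform the cuts one at a time, revealing the two new counts after each. Given the counts revealed so far, the points in the current boxes are independent and uniform. The integrand telescopes into the decreases of conditional entropy caused by the successive cuts.

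Lemma A.2 bounds each decrease. We use its second bound for big boxes and its first bound for the others, and note that a parent holds at least as many points as its child.

The counts in the infinite tree determine the unordered sample. So $H(g_s\mid\mathbf N)\to0$ as the tree grows, by martingale convergence. □

We apply the lemma to $F$ as a function of $Y_j$, with the other variables fixed. Let $\Omega$ be the event that every product of arcs $R\subset\mathbb T^d$ satisfies

$$\big|\#(\mathcal X_n\cap R)-n\operatorname{vol}R\big|\le\tfrac14n\operatorname{vol}R+C_0\log n.$$

Take $C_0$ large. Chernoff's bound and a union bound over a grid give $\mathbb P\{\Omega^c\}\le n^{-10}$, even conditionally on the positions of any two points. Summing over the possible pivotal pairs,

$$\mathbb P\{F\in I,\ \Omega^c\}\lesssim n^{-8}|I|.\tag{4}$$

On $\Omega$, every stretching factor $Ja_j$ lies in $[1/2,2]$.

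LEMMA 4.2. *Suppose that, on $\Omega$, every box $D$ of scale $\ell$ has $\omega_D\lesssim\omega(\ell)$, for a deterministic function $\omega$. Put*

$$S_1=\sum_\ell\min(\ell,r)\,\omega(\ell),\qquad S_2=\sum_\ell\ell\,\omega(\ell),\qquad\theta=\min\Big\{1,\ Jr+\frac{J\log n}n\Big\}.$$

*Then, for the boxes of slab $j$,*

$$\mathbb E\Big[\mathbf 1\{F\in I\}\sum_D\omega_D|V_DF|\Big]\lesssim\frac{S_1+\theta S_2}{J}\,\mathbb P\{F\in I\}+n^{-7}|I|.$$

PROOF. By (1), only boxes containing a pivotal point contribute. By (T1), the sum is always $\mathcal O(J\sqrt u)$. So (4) accounts for $\Omega^c$.

Now condition on a sample $\mathcal X_n$ in $\Omega\cap\{F\in I\}$. The pivotal pair is then fixed, while the starting point, the translation and the tree remain random and independent. Slab $j$ contains a pivotal point with probability at most $2M_j/n\le4/J$. In all cases $|V_DF|\lesssim\ell(D)$, so the sum is $\mathcal O(S_2)$.

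Call the pair *intact* if neither point is an anchor, and the shortest segment between them lies in slab $j$ and avoids the hyperplanes $x_i=0$ for $i\ge2$.

Suppose that slab $j$ contains a pivotal point but the pair is not intact. There are two possibilities.

- The segment meets one of those hyperplanes. This has probability $\mathcal O(r)$, independently of the starting point.
- The closed arc between the two first coordinates contains the first coordinate of anchor $j$ or $j+1$. On $\Omega$, at most $\mathcal O(nr+\log n)$ points project into this arc, and each anchor is a uniformly chosen sample point.

So this case has probability $\mathcal O(\theta/J)$, and it contributes $\mathcal O(\theta S_2/J)$.

Suppose finally that the pair is intact. If $D$ contains both points, their relative velocity is the difference of one of their coordinates. Hence $|V_DF|\le2r$ by (1). By (T3), some box of scale $\ell$ contains exactly one of them with probability $\mathcal O(r/\ell)$. Scale $\ell$ therefore contributes $\mathcal O(\min(\ell,r)\omega(\ell))$ on average over the tree, and this case contributes $\mathcal O(S_1/J)$. □

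It remains to treat the width and the anchor.

LEMMA 4.3. *We have*

$$\int_I\operatorname{Inf}(f_s;\gamma_j)\,ds\lesssim\frac rJ\sqrt{\frac{uJ}n}\ \mathbb P\{F\in I\}+|I|\,h(2e^{-u}),$$

$$\int_I\operatorname{Inf}(f_s;z_j)\,ds\lesssim\frac1n\,\mathbb P\{F\in I\}.$$

*Moreover, $\operatorname{Inf}(f_r;z_j)\le h(Cn^{-1/2})$ if $nr^d\le n^{-1/2}$.*

PROOF. The variable $T=\sqrt{\gamma_j}$ has density proportional to $t^{2M_j-1}e^{-t^2}$, so (6) in the Appendix applies with $\kappa=2$. Also $\mathbb P\{\gamma_j\le M_j/2\}\le e^{-M_j/8}<e^{-u}$. Therefore (3), (5) and (6) bound the first integral by

$$C\sqrt{u/M_j}\ \mathbb E\Big[\mathbf 1\{F\in I\}\Big|\gamma_j\frac{\partial F}{\partial\gamma_j}\Big|\Big]+|I|\,h(2e^{-u}).$$

Let $\Delta\le F$ be the length of the shorter arc between the first coordinates of the pivotal pair. Let $\Delta_j$ be the length of its part in slab $j$. Then

$$|\gamma_j\,\partial F/\partial\gamma_j|\le|\gamma_j\,\partial\Delta/\partial\gamma_j|=|\Delta_j-\Delta a_j|.$$

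Averaged over the starting point, both $\Delta_j$ and $\Delta a_j$ equal $\Delta M_j/n$. This proves the first bound.

For the second, use (2), and apply (5) with $u=\infty$ to each coordinate of $z_j$. The partial derivatives of $F$ are at most $1$. They vanish unless anchor $j$ is pivotal, which has probability $2/n$ given $\mathcal X_n$.

For the last bound, let $f^\circ$ be the value that $f_r$ takes if anchor $j$ is made an isolated vertex. It does not depend on $z_j$, and $\mathbb P\{f_r\ne f^\circ\}\lesssim nr^d$. Finally, $\operatorname{Inf}(f_r;z_j)\le h(\mathbb P\{f_r\ne f^\circ\})$. □

PROOF OF PROPOSITION 2.2. Take $u=3\log n$ and the infinite tree. Call a box big if $\ell(D)\ge C'r_c$, where $C'$ is a large constant. There are $\mathcal O(n)$ big boxes.

On $\Omega$, (T2) shows that a child $D$ of a big box has $N_D\gtrsim n\min(\ell(D),1/J)^d$. So Lemma 4.2 applies with

$$\omega(\ell)=\min\Big\{1,\Big(\frac{r_c}{\min(\ell,1/J)}\Big)^{d/2}\Big\}.$$

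Lemmas 4.1–4.3 and Lebesgue differentiation give, for almost every $r$,

$$\operatorname{Inf}(f_r;Y_j)+\operatorname{Inf}(f_r;\gamma_j)\lesssim\frac KJ\,P'(r)+\frac1n,\qquad K:=S_1+\theta S_2+r\sqrt{\frac{uJ}n}.$$

The weight $\omega(\ell)$ equals $1$ up to scale $r_c$ and then decays geometrically up to scale $1/J$. On the remaining $\mathcal O(\log n)$ scales it equals $(Jr_c)^{d/2}\le n^{-0.49}$. Hence

$$S_2\lesssim r_c\quad(d\ge3),\qquad S_2\lesssim Jr_c\quad(d=2),\qquad S_1\lesssim r\log(2r_c/r)\quad(r\le r_c).$$

If $r>r_c$ and $d\ge3$, then $S_1\le S_2$ gives $K\lesssim r_c$. If $n^{-5/(2d)}\le r\le r_c$, then $J^2r_c\le n^{-0.9/d}$ gives

$$\theta S_2\lesssim J^2r_c\Big(r+\frac{\log n}{n}\Big)\lesssim r,$$

so $K\lesssim r\log(2r_c/r)$. In both cases $K\lesssim w(n,r)\log n$.

We turn to the anchor. If $nr^d\le n^{-1/2}$, its influence is $o(n^{-1/3})$. Otherwise its influence is $\mathcal O(P'(r)/n)$, and $J/n\le n^{-3/4}\le\min(r,r_c)\lesssim w(n,r)\log n$. Adding the three influences by (2) completes the proof. □

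**5. The bound for $d=2$.** In the plane, all scales between $r_c$ and $r$ contribute equally to $S_1$, so the preceding argument loses a logarithm when $r\gg r_c$. We treat these scales together, using the planar isoperimetric inequality.

LEMMA 5.1. *Let $D$ be a rectangle of area $v$ and aspect ratio at most $3$. Let $\varphi$ be a symmetric Lipschitz function of $m\ge1$ independent uniform points $y_1,\dots,y_m$ of $D$. Then*

$$\int_I\mathcal U(\mathbb P\{\varphi\le s\})\,ds\lesssim\sqrt{v/m}\ \mathbb E\Big[\mathbf 1\{\varphi\in I\}\sum_i|\nabla_i\varphi|\Big].$$

PROOF. Let $\xi\in[0,1]$ be a random variable with mean $x\in(0,1)$. Concavity gives $\mathcal U(x+t(\xi-x))\ge(1-t)\,\mathcal U(x)$ for $0\le t\le1$. Taylor's formula and $\mathcal U''=-1/\mathcal U$ then give

$$\mathcal U(x)-\mathbb E\,\mathcal U(\xi)=\mathbb E\Big[(\xi-x)^2\int_0^1\frac{(1-t)\,dt}{\mathcal U(x+t(\xi-x))}\Big]\le\frac{\operatorname{Var}\xi}{\mathcal U(x)}.$$

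Consequently $(\mathbb E\,\mathcal U(\xi))^2\ge\mathcal U(x)^2-2\operatorname{Var}\xi$. This is also true when $x\in\{0,1\}$.

Fix $s$ and put $g=\mathbf 1\{\varphi\le s\}$. Let $\sigma=\sigma(y_1,\dots,y_{m-1})$ be the standard deviation of $g$ in its last variable. Let $g_k$ and $\sigma_k$ be the conditional expectations of $g$ and $\sigma$ given $y_1,\dots,y_k$.

By symmetry, we may move $y_k$ to the last position in the formula for $g_k$. Minkowski's inequality then gives

$$\operatorname{Var}(g_k\mid y_1,\dots,y_{k-1})\le\sigma_{k-1}^2.$$

Write $\mathbb E_k$ for expectation in $y_k$. By convexity of the Euclidean norm,

$$\mathbb E_k\sqrt{\mathcal U(g_k)^2+2k\sigma_k^2}\ \ge\ \sqrt{(\mathbb E_k\mathcal U(g_k))^2+2k\sigma_{k-1}^2}\ \ge\ \sqrt{\mathcal U(g_{k-1})^2+2(k-1)\sigma_{k-1}^2}.$$

Since $\mathcal U(g_m)=0$, it follows that $\mathcal U(\mathbb Eg)\le\sqrt{2m}\,\mathbb E\sigma$.

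The relative isoperimetric inequality in $D$ bounds $\sigma$ by $Cv^{-1/2}$ times the perimeter in $D$ of $\{y_m:\varphi\le s\}$. By the coarea formula,

$$\int_I\mathbb E\sigma\,ds\lesssim\sqrt v\ \mathbb E[\mathbf 1\{\varphi\in I\}|\nabla_m\varphi|].$$

Symmetry in the $m$ points completes the proof. □

PROOF OF PROPOSITION 2.3. For (a), apply Lemma 5.1 to $F$ on the unit square, where $\sum_i|\nabla_iF|\le2$, and differentiate.

For (b), note that $r_c\le J^{-10}$ implies $J\le n^{1/20}$. Take $u=5\log J$, and stop subdividing a box as soon as $\ell(D)\le1/J$. There are at most $3J$ leaves, each with sides between $1/(3J)$ and $1/J$. Declare all the other boxes big.

On $\Omega$, every box has $N_D\gtrsim n/J^2$. So Lemma 4.2 applies with $\omega(\ell)=J\sqrt{u/n}$ for $\ell\ge1/(3J)$, and $\omega(\ell)=0$ otherwise. It gives

$$S_1+\theta S_2\lesssim J^2r\sqrt{u/n}\le\sqrt{u/n}.$$

The additive error in Lemma 4.1 is $\mathcal O(|I|J^{-3})$.

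We must also bound the entropy that remains once the leaf counts of slab $j$ and all variables other than $Y_j$ are known. The samples in different leaves are then independent. By (2), this entropy is at most the sum of their influences. By (3),

$$h(p)\le C\sqrt u\ \mathcal U(p)+h(e^{-u}).$$

Apply Lemma 5.1 in each nonempty leaf. On $\Omega$, the factor $\sqrt{v/m}$ is $\mathcal O(n^{-1/2})$, and the sum of the gradients over all leaves is at most twice the number of pivotal points in slab $j$. Given $\mathcal X_n$, that number has mean at most $4/J$. Using (4) on $\Omega^c$, we obtain altogether

$$\int_I\operatorname{Inf}(f_s;Y_j)\,ds\lesssim\frac1J\sqrt{\frac un}\ \mathbb P\{F\in I\}+|I|J^{-3}.$$

By Lemma 4.3, the same bound holds for $\gamma_j$ and $z_j$. Add the three bounds and differentiate. □

**6. Conclusion.** On the torus, the largest threshold width at radius $r$ has order $w(n,r)$ whenever $r\leq r_0$ and the average degree is at least $\exp(-\sqrt{\log n})$. It is attained by the property of containing a clique or a complete bipartite graph.

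At smaller average degrees, Theorem 1.1 still holds and is attained at the radii $r_k$. These radii are then far apart, and we have not determined the optimal width between them. We expect Theorem 1.1 to hold on spheres as well. It would be interesting to find its form when $d$ grows with $n$, where it should eventually meet the bound for Bernoulli random graphs.

## APPENDIX: THE ENTROPY REVEALED BY ONE CUT

For a real random variable $T$, put $q(t)=\min(\mathbb P\{T\le t\},\mathbb P\{T>t\})$.

LEMMA A.1. *Let $S\subset\mathbb R$ have a locally finite boundary of probability zero. For $2\le u\le\infty$,*

$$h(\mathbb P\{T\in S\})\le\sum_{t\in\partial S,\ q(t)\ge e^{-u}}h(q(t))+h(2e^{-u}).$$

PROOF. Erase the boundary points with $q(t)<e^{-u}$. This gives a set $S'$ that differs from $S$ only in two tails, each of probability at most $e^{-u}$. The bit $\mathbf 1_S(T)$ is determined by the bits $\mathbf 1\{T\le t\}$ for the remaining boundary points $t$, together with $\mathbf 1_{S\triangle S'}(T)$. Entropy is subadditive. □

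Suppose that $T$ has density $p$ on an interval and that $\varphi$ is locally Lipschitz there. Applying the lemma to the sublevel sets of $\varphi$, and then the area formula, gives

$$\int_Ih(\mathbb P\{\varphi(T)\le s\})\,ds\le\mathbb E\Big[\mathbf 1\{\varphi(T)\in I,\ q(T)\ge e^{-u}\}\,|\varphi'(T)|\frac{h(q(T))}{p(T)}\Big]+|I|\,h(2e^{-u}).\tag{5}$$

We also use the one-dimensional case of the Bakry–Ledoux isoperimetric inequality [2]. If $(\log p)''\le-\kappa<0$ on the interval, then

$$p(t)\ge\sqrt\kappa\ \mathcal U(q(t)).\tag{6}$$

LEMMA A.2. *Let a box $D$ be cut into $D'$ and $D''$, with $\tau=\operatorname{vol}D'/\operatorname{vol}D\in[1/3,2/3]$. Let $\varphi$ be a symmetric Lipschitz function of $m\ge1$ independent uniform points of $D$, possibly depending also on independent randomness. Let $N$ be the number of points in $D'$, and put*

$$g_s=\mathbf 1\{\varphi\le s\},\qquad E=\mathbb E\big[\mathbf 1\{\varphi\in I\}(|V_{D'}\varphi|+|V_{D''}\varphi|)\big].$$

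*Then, for $u\ge2$,*

$$\int_I\big(H(g_s)-H(g_s\mid N)\big)\,ds\le\min\Big\{CE,\ \ C\sqrt{u/m}\,E+|I|\,h(2e^{-u})\Big\}.$$

PROOF. Put $\psi_s(i)=\mathbb E[g_s\mid N=i]$ and $q_i=\min(\mathbb P\{N\le i\},\mathbb P\{N>i\})$.

The pair $(g_s,N)$ has the law of $(\mathbf 1\{U<\psi_s(N)\},N)$, where $U$ is uniform on $[0,1]$ and independent of $N$. Conditioning on $U$ can only increase the mutual information. Apply Lemma A.1 to the sets $\{i:\psi_s(i)>U\}$, placing their boundaries at half-integers. For $2\le u\le\infty$, this gives

$$H(g_s)-H(g_s\mid N)\le\sum_{0\le i<m,\ q_i\ge e^{-u}}h(q_i)\,|\psi_s(i+1)-\psi_s(i)|+h(2e^{-u}).\tag{7}$$

The event $\{N>i\}$ says that the $(i+1)$st of $m$ uniform order statistics is at most $\tau$. The density of this order statistic at $\tau$ is

$$\beta_i=\frac{(m-i)\,\mathbb P\{N=i\}}{1-\tau}=\frac{(i+1)\,\mathbb P\{N=i+1\}}{\tau}.$$

The logarithm of that density has second derivative at most $-(m-1)$. So (6) gives $\beta_i\gtrsim\sqrt m\ \mathcal U(q_i)$; the case $m=1$ is immediate. By (3),

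$$h(q_i)\lesssim\beta_i\sqrt{\log(1/q_i)/m}.$$

Since $q_i\ge3^{-m}$, we always have $h(q_i)\lesssim\beta_i$. If $q_i\ge e^{-u}$, we also have $h(q_i)\lesssim\sqrt{u/m}\,\beta_i$. In view of (7), it remains to show that

$$\sum_i\beta_i\int_I|\psi_s(i+1)-\psi_s(i)|\,ds\le3E.\tag{8}$$

Let $\mu_i$ be the law of the unordered sample given $N=i$. Let $\nu_i$ be the law with $i$ uniform points in $D'$, one uniform point on the cut, and $m-i-1$ uniform points in $D''$.

Start from $\mu_i$, and follow the flow of $V_{D''}$ until some point reaches the cut. The distances of the $m-i$ moving points from the far face of $D''$ are independent and uniform, and the flow multiplies them all by $e^t$. Therefore:

- the flow is still running at time $t$ with probability $e^{-(m-i)t}$;
- given that it is still running, the sample has law $\mu_i$;
- the final sample has law $\nu_i$.

Let $\bar\varphi$ be the point of $I$ nearest to $\varphi$. The integral over $s\in I$ of $|\psi_s(i)-\mathbb E_{\nu_i}g_s|$ is at most the expected variation of $\bar\varphi$ along the flow. Hence

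$$\int_I|\psi_s(i)-\mathbb E_{\nu_i}g_s|\,ds\le\frac1{m-i}\,\mathbb E_{\mu_i}\big[\mathbf 1\{\varphi\in I\}|V_{D''}\varphi|\big].$$

The flow of $V_{D'}$ likewise takes $\mu_{i+1}$ to the same law $\nu_i$, so

$$\int_I|\psi_s(i+1)-\mathbb E_{\nu_i}g_s|\,ds\le\frac1{i+1}\,\mathbb E_{\mu_{i+1}}\big[\mathbf 1\{\varphi\in I\}|V_{D'}\varphi|\big].$$

Multiply these two inequalities by $\beta_i$, using its two expressions respectively, and sum over $i$. This gives (8). □

## REFERENCES

[1] ARORA, S. (1998). Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* **45** 753–782.

[2] BAKRY, D. and LEDOUX, M. (1996). Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* **123** 259–281.

[3] BANGACHEV, K. and BRESLER, G. (2024). Sandwiching random geometric graphs and Erdős–Rényi with applications: sharp thresholds, robust testing, and enumeration. arXiv:2408.00995.

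[4] BARTHE, F. and MAUREY, B. (2000). Some remarks on isoperimetry of Gaussian type. *Ann. Inst. H. Poincaré Probab. Statist.* **36** 419–434.

[5] BOBKOV, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. *Ann. Probab.* **25** 206–214.

[6] BOURGAIN, J., KAHN, J., KALAI, G., KATZNELSON, Y. and LINIAL, N. (1992). The influence of variables in product spaces. *Israel J. Math.* **77** 55–64.

[7] BOURGAIN, J. and KALAI, G. (1997). Influences of variables and threshold intervals under group symmetries. *Geom. Funct. Anal.* **7** 438–461.

[8] BRADONJIĆ, M. and PERKINS, W. (2014). On sharp thresholds in random geometric graphs. *APPROX/RANDOM 2014* 500–514.

[9] FRIEDGUT, E. and KALAI, G. (1996). Every monotone graph property has a sharp threshold. *Proc. Amer. Math. Soc.* **124** 2993–3002.

[10] GOEL, A., RAI, S. and KRISHNAMACHARI, B. (2005). Monotone properties of random geometric graphs have sharp thresholds. *Ann. Appl. Probab.* **15** 2535–2552.

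[11] JOAG-DEV, K. and PROSCHAN, F. (1983). Negative association of random variables with applications. *Ann. Statist.* **11** 286–295.

[12] KAHN, J., KALAI, G. and LINIAL, N. (1988). The influence of variables on Boolean functions. *Proc. 29th FOCS* 68–80.

[13] KELLER, N. (2011). On the influences of variables on Boolean functions in product spaces. *Combin. Probab. Comput.* **20** 83–102.

[14] KELLER, N., MOSSEL, E. and SEN, A. (2012). Geometric influences. *Ann. Probab.* **40** 1135–1166.

[15] LEIGHTON, T. and SHOR, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* **9** 161–187.

[16] MCCOLM, G. L. (2004). Threshold functions for random graphs on a line segment. *Combin. Probab. Comput.* **13** 373–387.

[17] NARAYANAN, B. (2026). Thresholds for geometric graphs. arXiv:2605.21480.

[18] OPENAI (2026). A sharp threshold bound for monotone graph properties. Preprint, github.com/openai/math.

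[19] PENROSE, M. D. (1997). The longest edge of the random minimal spanning tree. *Ann. Appl. Probab.* **7** 340–361.

[20] PENROSE, M. D. (2003). *Random Geometric Graphs*. Oxford Univ. Press.

[21] PERKINS, W. (2024). Searching for (sharp) thresholds in random structures: where are we now? arXiv:2401.01800.

[22] SHOR, P. W. and YUKICH, J. E. (1991). Minimax grid matching and empirical measures. *Ann. Probab.* **19** 1338–1348.
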